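\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\on}[1]{\| #1\|_{\mathrm{op}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Commutator Criteria for Non-Smooth Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

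\begin{document}
\maketitle

\begin{abstract}
Abels and Pfeuffer proved that an operator is pseudodifferential if finitely many of its commutators are bounded between $L^q$-Sobolev spaces. Their result loses $n/q$ derivatives in $x$ and $n+2$ derivatives in $\xi$. We show that the exact loss is $n/q$ in each variable. Moreover, for operators of order $m$ and type $(\rho,\delta)$ the whole loss is confined to a remainder of order $m-(\rho-\delta)n/q$. All three exponents are optimal. Using commutators with translations, we also obtain a necessary and sufficient criterion for the class $C^\tau_*S^m_{\rho,\delta}$ for every $\tau>0$.
\end{abstract}

\section{Introduction}

Pseudodifferential operators with smooth symbols can be recognized from their commutators. For $m\in\R$ and $0\le\delta\le\rho\le1$ the H\"ormander class $S^m_{\rho,\delta}$ consists of the smooth functions $p$ on $\Rn\times\Rn$ with
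\[
 |\p_\xi^\alpha\p_x^\beta p(x,\xi)|\le C_{\alpha,\beta}\jb{\xi}^{m-\rho|\alpha|+\delta|\beta|}\qquad\text{for all }\alpha,\beta\in\N_0^n .
\]
Such a symbol acts on the Schwartz space $\cS=\cS(\Rn)$ by
\[
 \OP(p)u(x)=p(x,D_x)u(x):=(2\pi)^{-n}\int e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)\,d\xi .
\]
For $\delta<1$, Beals \cite{Beals} described these operators by the mapping properties of their iterated commutators with $x_j$ and $D_{x_j}$, and Ueberberg \cite{Ueberberg} developed the $L^q$-theory. Cordes \cite{Cordes} used conjugation by translations and modulations instead. For smooth operators on H\"older--Zygmund spaces see Kryakvin \cite{Kryakvin}.

We are concerned with symbols of limited smoothness. Let $U_yf:=f(\cdot+y)$ and $\Delta_y:=U_y-I$. For $\tau,\lambda>0$ we put
\[
 \|f\|_{\tau,\lambda}:=\|f\|_{L^\infty}+\sup_{y\ne0}(\lambda|y|)^{-\tau}\|\Delta_y^Kf\|_{L^\infty},\qquad K:=\lfloor\tau\rfloor+1 .
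\]
The continuous functions with $\|f\|_{\tau,1}<\infty$ form the H\"older--Zygmund space $C^\tau_*$. Given $M\in\N_0\cup\{\infty\}$, we write $p\in C^\tau_*S^m_{\rho,\delta}(M)$ if for $|\alpha|\le M$
\begin{itemize}
 \item[i)] $\p_x^\beta\p_\xi^\alpha p$ is continuous whenever $|\beta|<\tau$,
 \item[ii)] $\|\p_\xi^\alpha p(\cdot,\xi)\|_{\tau,\jb{\xi}^\delta}\le C_\alpha\jb{\xi}^{m-\rho|\alpha|}$ for all $\xi\in\Rn$.
\end{itemize}
Fractional smoothness in $\xi$ is needed as well. Let $\sigma=N+\theta$ with $N\in\N_0$ and $0<\theta\le1$. Then $Z^{\tau,\sigma}S^m_{\rho,\delta}$ is the set of all $p\in C^\tau_*S^m_{\rho,\delta}(N)$ such that
\[
 \big\|\p_\xi^\alpha\big(p(\cdot,\xi+\eta)-2p(\cdot,\xi)+p(\cdot,\xi-\eta)\big)\big\|_{\tau,\jb{\xi}^\delta}\le C|\eta|^\theta\jb{\xi}^{m-\rho\sigma}
\]
for $|\alpha|=N$ and $|\eta|\le\jb{\xi}^\rho/2$. We set $Z^{\tau,\infty}S^m_{\rho,\delta}:=C^\tau_*S^m_{\rho,\delta}(\infty)$. Product classes of this kind are known from boundedness theorems, cf.\ Miyachi \cite{Miyachi}.

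With $\ad(A)P:=AP-PA$, the following set was introduced for $\delta=0$ by Abels and Pfeuffer \cite{AP1}.

\begin{Def}
Let $1<q<\infty$, $k\in\N$ and $M\in\N\cup\{\infty\}$. A continuous linear map $P:\cS\to\cS'$ belongs to $\cA^{m,M}_{\rho,\delta}(k,q)$ if
\[
 \|[\ad(-ix)^\alpha\ad(D_x)^\beta P]u\|_{L^q}\le C_{\alpha,\beta}\|u\|_{H_q^{m-\rho|\alpha|+\delta|\beta|}}
\]
for all $|\alpha|\le M$, $|\beta|\le k$ and $u\in\cS$.
\end{Def}

The main result of \cite{AP1} says that for $\rho\in\{0,1\}$, $k>n/q$ and $M\ge n+2$
\begin{equation}\label{eq:AP}
 \cA^{m,M}_{\rho,0}(k,q)\subseteq\OP C^\tau_*S^m_{\rho,0}(M-n-2),\qquad 0<\tau\le k-n/q,\quad\tau\notin\N .
\end{equation}
In \cite{AP2} the same authors refined the coefficient space to the uniformly local Sobolev space $W^{k,q}_{uloc}$. For $q=2$ and $\rho=\delta=0$, Fulsche and van Luijk \cite{FvL} bound the symbol by means of commutators of total order up to $2n+1$. They point out that sharper estimates would involve fractional derivatives.

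Our main result is the inclusion
\begin{equation}\label{eq:main}
 \cA^{m,M}_{\rho,\delta}(k,q)\subseteq
 \OP C^k_*S^m_{\rho,\delta}(M)\;+\;\OP Z^{k-\frac nq,\,M-\frac nq}S^{\,m-(\rho-\delta)\frac nq}_{\rho,\delta},
\end{equation}
which holds for all $0\le\delta\le\rho\le1$ as soon as $k>n/q$ and $M>n/q$. The first summand has lost no derivative in either variable. So for $\delta<\rho$ there is no loss modulo operators of lower order. The full symbol lies in $Z^{k-n/q,M-n/q}S^m_{\rho,\delta}$. In particular $M-n-2$ in \eqref{eq:AP} can be replaced by $M-\lfloor n/q\rfloor-1$. We show that this number is optimal, that none of the three exponents of the second summand can be improved, and that the symbol may be locally unbounded if $k\le n/q$ or $M\le n/q$.

The proof works under a weaker hypothesis, which admits fractional regularity and $q=\infty$. For $\zeta\in\Rn$ let
\[
 Q_\zeta:=\{\xi:|\xi-\zeta|<\jb{\zeta}^\rho/2\},\qquad \cS_\zeta:=\{u\in\cS:\supp\hat u\subseteq Q_\zeta\}.
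\]

\begin{Def}\label{def:B}
Let $1<q\le\infty$, $\tau>0$, $K=\lfloor\tau\rfloor+1$ and $M\in\N\cup\{\infty\}$. A continuous linear map $P:\cS\to\cS'$ belongs to $\cB^{m,M}_{\rho,\delta}(\tau,q)$ if
\begin{align*}
 \|[\ad(-ix)^\alpha P]u\|_{L^q}&\le C_\alpha\jb{\zeta}^{m-\rho|\alpha|}\|u\|_{L^q},\\
 \|[\ad(U_y)^K\ad(-ix)^\alpha P]u\|_{L^q}&\le C_\alpha|y|^\tau\jb{\zeta}^{m-\rho|\alpha|+\delta\tau}\|u\|_{L^q}
\end{align*}
for all $|\alpha|\le M$, $y,\zeta\in\Rn$ and $u\in\cS_\zeta$.
\end{Def}

For $M=\infty$ and $\tau>n/q$ we determine the symbols of these operators exactly. The case $q=\infty$ gives a two-sided characterization of the H\"older--Zygmund classes:
\begin{equation}\label{eq:iff}
 \cB^{m,\infty}_{\rho,\delta}(\tau,\infty)=\OP C^\tau_*S^m_{\rho,\delta}(\infty)\qquad\text{for every }\tau>0 .
\end{equation}

In \cite{AP1}, the reduction of a double symbol costs $n+1$ derivatives in $\xi$, and a compactness argument costs one more. We use neither. Instead we decompose the distributional symbol dyadically in both variables. If a piece has frequencies at most $\lambda$ with respect to $x$ and at most $R$ with respect to $\xi$, then passing from its operator norm to its supremum costs only the factor $(1+\lambda R)^{n/q}$. The two summands in \eqref{eq:main} correspond to the two sides of the hyperbola $\lambda R=1$.

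Several ingredients have predecessors. For band-limited symbols, the equivalence of the supremum norm and the $L^2$-operator norm appears in Krahmer and Pfander \cite{KP}; see also \cite{Samuelsen}. In the rescaling proof of the semiclassical Beals theorem, additional commutators come with positive powers of the small parameter, cf.\ \cite[Chapter 8]{Zworski}, and \eqref{eq:main} can be seen as a sharp form of this effect. Our splitting is a two-variable relative of symbol smoothing \cite[Section 1.3]{Taylor}. The converse direction of \eqref{eq:iff} uses the Fourier series argument of Coifman and Meyer \cite{CM}.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:pdo} provides two tools for symbols. In Section \ref{sec:char} we first localize in frequency. Then we prove \eqref{eq:main} in Subsection \ref{sub:main}, \eqref{eq:iff} in Subsection \ref{sub:iff}, and the optimality statements in Subsection \ref{sub:sharp}. Section \ref{sec:inv} contains an application to inverses.

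\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $n\in\N$, $m\in\R$, $0\le\delta\le\rho\le1$ and $1<q\le\infty$ are fixed, and $1/q+1/q'=1$. We write $\jb{x}=(1+|x|^2)^{1/2}$ and $D=-i\p$. The ball $B_R(x)$ is open, $e_1,\dots,e_n$ is the standard basis, and $\|u\|_{H^s_q}=\|\jb{D_x}^su\|_{L^q}$. The \emph{spectrum} of a tempered distribution is the support of its Fourier transform. On symbols, $\Delta_y$ acts in the variable $x$.

We fix a radial $\varphi_0\in C_c^\infty(B_2(0))$ with $0\le\varphi_0\le1$ and $\varphi_0=1$ near $\overline{B_1(0)}$. Let
\[
 \varphi:=\varphi_0-\varphi_0(2\,\cdot),\qquad \varphi_j:=\varphi(2^{-j}\cdot)\quad(j\in\N),\qquad \phi:=\mathscr F^{-1}\varphi_0 .
\]
Thus $\sum_{j=0}^L\varphi_j=\varphi_0(2^{-L}\cdot)$, and $\varphi$ is supported in $\{1/2\le|\xi|\le2\}$.

\subsection{Function Spaces and Cut-Off Functions}

We use the standard facts on $C^\tau_*$, cf.\ \cite{Triebel}: these spaces decrease with $\tau$, and they are the H\"older spaces for $\tau\notin\N$. Note that $\|f\|_{\tau,\lambda}=\|f(\cdot/\lambda)\|_{\tau,1}$.

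The uniformly local $L^q$-norm at scale $R>0$ is
\[
 |f|_{q,R}:=\sup_{x_0\in\Rn}R^{-n/q}\|f\|_{L^q(B_R(x_0))}.
\]
In particular $|f|_{\infty,R}=\|f\|_{L^\infty}$. Inclusion and covering of balls give
\begin{equation}\label{eq:scales}
 |f|_{q,r}\le(R/r)^{n/q}|f|_{q,R},\qquad |f|_{q,R}\le C|f|_{q,r}\qquad\text{for }0<r\le R .
\end{equation}

\begin{lemma}\label{lem:band}
Let the spectrum of $u\in\cS'$ lie in a closed ball of radius $1/r$, and let $f$ be measurable. Then, with $C=C(n,q)$,
\[
 \|u\|_{L^\infty}\le C|u|_{q,r},\qquad \|fu\|_{L^q}\le C|f|_{q,r}\|u\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Only $q<\infty$ needs an argument. Let $\phi_r:=r^{-n}\phi(\cdot/r)$, and let $\zeta$ be the center of the ball. Then $u=(e^{ix\cdot\zeta}\phi_r)*u$, so $|u|^q\le C|\phi_r|*|u|^q$ by H\"older's inequality. Summation over cubes of side $r$ shows $|\phi_r|*|f|^q\le C|f|_{q,r}^q$. The choice $f=u$ gives the first estimate. The second follows from
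\[
 \int|f|^q|u|^q\,dx\le C\int\big(|\phi_r|*|f|^q\big)|u|^q\,dx.\qedhere
\]
\end{proof}

Fix $\chi\in C_c^\infty(B_{3/4}(0))$ with $\chi=1$ on $B_{1/2}(0)$, and let $\chi_\zeta(\xi):=\chi(\jb{\zeta}^{-\rho}(\xi-\zeta))$. Then $\chi_\zeta=1$ on $Q_\zeta$, and $\jb{\zeta}/4\le\jb{\xi}\le2\jb{\zeta}$ on $\supp\chi_\zeta$. For smooth $\omega$ supported in $\supp\chi_\zeta$, rescaling and integration by parts yield
\begin{equation}\label{eq:mult}
 \|\mathscr F^{-1}\omega\|_{L^1}\le C\max_{|\gamma|\le n+1}\jb{\zeta}^{\rho|\gamma|}\|\p^\gamma\omega\|_{L^\infty}.
\end{equation}
Consequently we have, uniformly in $\zeta$,
\begin{equation}\label{eq:sob}
 \|\chi_\zeta(D_x)u\|_{H^s_q}\le C_{s,s'}\jb{\zeta}^{s-s'}\|u\|_{H^{s'}_q}\qquad\text{for }s,s'\in\R .
\end{equation}

We also fix points $\zeta_\nu$ and functions $\omega_\nu\in C_c^\infty(Q_{\zeta_\nu})$, $\nu\in\N$, whose supports are locally finite and have bounded overlap, such that
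\begin{equation}\label{eq:part}
 \sum_\nu\omega_\nu^2=1,\qquad |\p^\gamma\omega_\nu|\le C_\gamma t_\nu^{-\rho|\gamma|},\qquad t_\nu:=\jb{\zeta_\nu}.
\end{equation}
To construct them, take $h\in C_c^\infty(\Rn;\R)$ with $\sum_{\kappa\in\Z^n}h(\cdot-\kappa)=1$ and a large constant $A$. Enumerate the non-zero functions $\varphi_j(\xi)h(A2^{-j\rho}\xi-\kappa)$, $j\in\N_0$, $\kappa\in\Z^n$, as $\tilde\omega_\nu$. Then choose $\zeta_\nu\in\supp\tilde\omega_\nu$ and put $\omega_\nu:=\tilde\omega_\nu(\sum_\mu\tilde\omega_\mu^2)^{-1/2}$.

\subsection{Kernel Theorem and Commutators}

For $a\in\cS'(\R^{2n})$ the operator $\OP(a):\cS\to\cS'$ is given by the bilinear pairing
\[
 \jb{\OP(a)u,v}=(2\pi)^{-n}\jb{a,\,e^{ix\cdot\xi}v(x)\hat u(\xi)},\qquad u,v\in\cS .
\]
By the Schwartz kernel theorem every continuous linear $P:\cS\to\cS'$ equals $\OP(p)$ for exactly one $p\in\cS'(\R^{2n})$, which we call its symbol. Direct computation gives
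\begin{gather}
 \ad(-ix)^\alpha\ad(D_x)^\beta\OP(a)=\OP(\p_\xi^\alpha D_x^\beta a),\qquad
 \ad(U_y)^K\OP(a)=\OP(\Delta_y^Ka)U_{Ky},\label{eq:comm}\\
 \OP\big(a(\cdot+y,\cdot+\eta)\big)=U_ye^{-ix\cdot\eta}\OP(a)e^{ix\cdot\eta}U_{-y}.\label{eq:conj}
\end{gather}
In particular the order of the commutators with $x_j$ and $D_{x_j}$ is irrelevant.

Let $\on{a}\in[0,\infty]$ be the least constant with
\[
 |\jb{\OP(a)u,v}|\le\on{a}\|u\|_{L^q}\|v\|_{L^{q'}}\qquad\text{for all }u,v\in\cS .
\]
Equivalently, it is the least constant with $\|\OP(a)u\|_{L^q}\le\on{a}\|u\|_{L^q}$ on $\cS$. By \eqref{eq:conj} it is invariant under translations of $a$. A convolution is a weak integral of translates. Hence for $\psi\in\cS$ and $s>0$
\begin{equation}\label{eq:conv}
 \on{\psi(sD_x)a}\le\|\mathscr F^{-1}\psi\|_{L^1}\on{a},\qquad
 \on{\psi(sD_\xi)a}\le\|\mathscr F^{-1}\psi\|_{L^1}\on{a}.
\end{equation}
Here and below the Fourier multipliers act on the symbol $a$.

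\section{Pseudodifferential Operators}\label{sec:pdo}

\subsection{Series of Symbols}

Membership in the symbol classes will be checked with the next lemma.

\begin{lemma}\label{lem:series}
Let $\tau,\sigma\in(0,\infty)$ and $M\in\N_0\cup\{\infty\}$. Let $a_j$ and $b_{jl}$, $j,l\in\N_0$, be smooth functions on $\R^{2n}$.
\begin{itemize}
 \item[i)] We have $\sum_ja_j\in C^\tau_*S^m_{\rho,\delta}(M)$ if for $|\alpha|\le M$ and all $\beta$
 \[
  |\p_x^\beta\p_\xi^\alpha a_j|\le C_{\alpha,\beta}2^{-j(\tau-|\beta|)}\jb{\xi}^{m-\rho|\alpha|+\delta|\beta|}.
 \]
 \item[ii)] We have $\sum_{j,l}b_{jl}\in Z^{\tau,\sigma}S^m_{\rho,\delta}$ if for all $\alpha,\beta$
 \[
  |\p_x^\beta\p_\xi^\alpha b_{jl}|\le C_{\alpha,\beta}2^{-j(\tau-|\beta|)-l(\sigma-|\alpha|)}\jb{\xi}^{m-\rho|\alpha|+\delta|\beta|}.
 \]
\end{itemize}
\end{lemma}

\begin{proof}
Splitting the sum at $2^js=1$ shows
\begin{equation}\label{eq:geom}
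 \sum_{j\ge0}2^{-j\tau}\min\{1,2^js\}^K\le C_{\tau,K}s^\tau\qquad\text{for }s>0,\ 0<\tau<K .
\end{equation}
In i) the differentiated series converges locally uniformly for $|\beta|<\tau$ and $|\alpha|\le M$. The cases $\beta=0$ and $|\beta|=K=\lfloor\tau\rfloor+1$ of the hypothesis give
\[
 |\Delta_y^K\p_\xi^\alpha a_j|\le C2^{-j\tau}\min\{1,2^j\jb{\xi}^\delta|y|\}^K\jb{\xi}^{m-\rho|\alpha|}.
\]
Now \eqref{eq:geom} proves i).

In ii) write $\sigma=N+\theta$ with $N\in\N_0$ and $0<\theta\le1$. The differentiated series converges locally uniformly for $|\beta|<\tau$ and $|\alpha|\le N$. By the proof of i), $b_l:=\sum_jb_{jl}$ satisfies
\[
 \|\p_\xi^\alpha b_l(\cdot,\xi)\|_{\tau,\jb{\xi}^\delta}\le C_\alpha2^{-l(\sigma-|\alpha|)}\jb{\xi}^{m-\rho|\alpha|}\qquad\text{for all }\alpha .
\]
This is summable in $l$ for $|\alpha|\le N$. Let $|\alpha|=N$ and $|\eta|\le\jb{\xi}^\rho/2$. On the segment from $\xi-\eta$ to $\xi+\eta$ the weight $\jb{\cdot}$ is comparable to $\jb{\xi}$. By the estimates of orders $N$ and $N+2$, the second difference of $\p_\xi^\alpha b_l$ with step $\eta$ has $\|\cdot\|_{\tau,\jb{\xi}^\delta}$-norm at most
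\[
 C2^{-l\theta}\min\{1,2^l|\eta|\jb{\xi}^{-\rho}\}^2\jb{\xi}^{m-\rho N}.
\]
It remains to use \eqref{eq:geom} with $(\theta,2)$ in place of $(\tau,K)$.
\end{proof}

The mean value theorem in $\xi$ also gives
\begin{equation}\label{eq:incl}
 C^\tau_*S^m_{\rho,\delta}(M)\subseteq Z^{\tau',\sigma}S^m_{\rho,\delta}\qquad\text{for }0<\tau'\le\tau,\ 0<\sigma\le M .
\end{equation}

\subsection{Band-Limited Symbols}

The following estimate turns operator bounds into symbol bounds.

\begin{lemma}\label{lem:bernstein}
Let $\lambda,R>0$, and let $a\in\cS'(\R^{2n})$ have spectrum in $\overline{B_\lambda(0)}\times\overline{B_R(0)}$. Then for all $\xi\in\Rn$ and $\beta\in\N_0^n$
\begin{align}
 |a(\cdot,\xi)|_{q,R}&\le C\on{a},\label{eq:b1}\\
 \|\p_x^\beta a(\cdot,\xi)\|_{L^\infty}&\le C_\beta\lambda^{|\beta|}(1+\lambda R)^{n/q}\on{a}.\label{eq:b2}
\end{align}
The constants do not depend on $a$, $\xi$, $\lambda$ and $R$.
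\end{lemma}

\begin{proof}
By the Paley--Wiener--Schwartz theorem, $a$ is smooth and polynomially bounded, and $a(\cdot,\xi)$ has spectrum in $\overline{B_\lambda(0)}$. Likewise $a(x,\cdot)$ is the Fourier transform of a distribution $T_x$ supported in $\overline{B_R(0)}$. Therefore $\OP(a)u(x)=\jb{T_x,u(x-\cdot)}$ for $u\in\cS$. Given $x_0$ and $\xi$, we choose
\[
 u(x):=e^{ix\cdot\xi}\varphi_0\Big(\frac{x-x_0}{3R}\Big).
\]
If $x\in B_R(x_0)$, then $u(x-z)=e^{i(x-z)\cdot\xi}$ for $|z|<2R$. Thus $\OP(a)u(x)=e^{ix\cdot\xi}a(x,\xi)$ on $B_R(x_0)$. Since $\|u\|_{L^q}=CR^{n/q}$, this proves \eqref{eq:b1}.

Now let $r:=(\lambda+1/R)^{-1}\le R$. Lemma \ref{lem:band} and \eqref{eq:scales} yield
\[
 \|a(\cdot,\xi)\|_{L^\infty}\le C|a(\cdot,\xi)|_{q,r}\le C(1+\lambda R)^{n/q}|a(\cdot,\xi)|_{q,R}.
\]
This gives \eqref{eq:b2} for $\beta=0$. For general $\beta$ we differentiate $a=\varphi_0(D_x/\lambda)a$.
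\end{proof}

\section{Characterization by Commutators}\label{sec:char}

For $b\in\cS'(\R^{2n})$ and $M\in\N_0$ let $E^m_M(b)\in[0,\infty]$ be the least constant $E$ with
\[
 \|\OP(\p_\xi^\alpha b)u\|_{L^q}\le E\jb{\zeta}^{m-\rho|\alpha|}\|u\|_{L^q}\qquad\text{for }|\alpha|\le M,\ \zeta\in\Rn,\ u\in\cS_\zeta .
\]
Translations preserve $\cS_\zeta$. Hence $E^m_M$ is invariant under translations in $x$, and the first estimate of \eqref{eq:conv} holds for $E^m_M$ too. By \eqref{eq:comm}, for finite $M$ we have $\OP(p)\in\cB^{m,M}_{\rho,\delta}(\tau,q)$ if and only if
\begin{equation}\label{eq:B}
 E^m_M(p)<\infty\qquad\text{and}\qquad E^{m+\delta\tau}_M(\Delta_y^Kp)\le C|y|^\tau\quad\text{for all }y\in\Rn .
\end{equation}

\subsection{Localization in Frequency}

We begin by comparing the two sets of the introduction.

\begin{lemma}\label{lem:AB}
Let $1<q<\infty$, $k\in\N$ and $M\in\N\cup\{\infty\}$. Then $\cA^{m,M}_{\rho,\delta}(k,q)\subseteq\cB^{m,M}_{\rho,\delta}(k,q)$.
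\end{lemma}

\begin{proof}
We may assume $M<\infty$. Let $\OP(p)\in\cA^{m,M}_{\rho,\delta}(k,q)$. Since $u=\chi_\zeta(D_x)u$ for $u\in\cS_\zeta$, \eqref{eq:sob} gives
\begin{equation}\label{eq:Ebeta}
 E_M^{m+\delta|\beta|}(\p_x^\beta p)<\infty\qquad\text{for }|\beta|\le k .
\end{equation}
In $\cS'(\R^{2n})$ we have
\[
 \Delta_y^kp=\int_{[0,1]^k}\big((y\cdot\nabla_x)^kp\big)\big(\cdot+(s_1+\dots+s_k)y,\cdot\big)\,ds .
\]
Hence $E^{m+\delta k}_M(\Delta_y^{k+1}p)\le2E^{m+\delta k}_M(\Delta_y^kp)\le C|y|^k$.
\end{proof}

For a symbol $b$ we write $b^\nu:=\omega_\nu(\xi)b$. Whenever $\nu$ is fixed, we abbreviate
\[
 t:=t_\nu,\qquad X_j:=\varphi_j(t^{-\delta}D_x),\qquad Y_l:=\varphi_l(t^\rho D_\xi)\qquad(j,l\in\N_0).
\]
All constants below are independent of $\nu$, $j$ and $l$. By \eqref{eq:mult} and \eqref{eq:part}, $(\p^\gamma\omega_\nu)(D_x)$ maps $\cS$ into $\cS_{\zeta_\nu}$ with $L^q$-operator norm at most $C_\gamma t^{-\rho|\gamma|}$. So the Leibniz rule shows
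\begin{equation}\label{eq:loc}
 \on{\p_\xi^\alpha b^\nu}\le CE^m_M(b)\,t^{m-\rho|\alpha|}\qquad\text{for }|\alpha|\le M .
\end{equation}
The next two lemmas give decay in $j$ and in $l$.

\begin{lemma}\label{lem:X}
If $p$ satisfies \eqref{eq:B}, then
\[
 \on{\p_\xi^\alpha X_jp^\nu}\le C2^{-j\tau}t^{m-\rho|\alpha|}\qquad\text{for }|\alpha|\le M,\ j\in\N_0 .
\]
\end{lemma}

\begin{proof}
The case $j=0$ follows from \eqref{eq:conv} and \eqref{eq:loc}. The function $d(\eta):=\sum_{\mu=1}^n|e^{i\eta_\mu}-1|^{2K}$ vanishes only on $2\pi\Z^n$, which does not meet $\supp\varphi$. Therefore
\[
 \varphi(\eta)=\sum_{\mu=1}^n\psi_\mu(\eta)(e^{i\eta_\mu}-1)^K,\qquad
 \psi_\mu(\eta):=\frac{\varphi(\eta)(e^{-i\eta_\mu}-1)^K}{d(\eta)}\in C_c^\infty(\Rn).
\]
For $j\ge1$ and $\lambda:=2^jt^\delta$ this means $X_j=\sum_\mu\psi_\mu(D_x/\lambda)\Delta^K_{e_\mu/\lambda}$. We apply \eqref{eq:conv}, and then \eqref{eq:loc} with $b=\Delta^K_{e_\mu/\lambda}p$ and order $m+\delta\tau$. The resulting bound is $C\lambda^{-\tau}t^{m+\delta\tau-\rho|\alpha|}$, as claimed.
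\end{proof}

\begin{lemma}\label{lem:Y}
Let $M\in\N$, and let $a\in\cS'(\R^{2n})$ satisfy $\on{\p_\xi^\gamma a}\le Et^{-\rho|\gamma|}$ for $|\gamma|\le M$. Then
\[
 \on{\p_\xi^\alpha Y_la}\le C_\alpha E\,2^{-l(M-|\alpha|)}t^{-\rho|\alpha|}\qquad\text{for all }\alpha\in\N_0^n,\ l\in\N_0 .
\]
\end{lemma}

\begin{proof}
For $l=0$ use \eqref{eq:conv} with $\psi(z)=z^\alpha\varphi_0(z)$. For $l\ge1$ we write
\[
 z^\alpha\varphi(z)=\sum_{|\gamma|=M}\psi_\gamma(z)z^\gamma,\qquad
 \psi_\gamma(z):=\frac{z^{\alpha+\gamma}\varphi(z)}{\sum_{|\gamma'|=M}z^{2\gamma'}}\in C_c^\infty(\Rn).
\]
With $R:=2^lt^{-\rho}$ we get $D_\xi^\alpha Y_l=R^{|\alpha|-M}\sum_{|\gamma|=M}\psi_\gamma(D_\xi/R)D_\xi^\gamma$. Now \eqref{eq:conv} gives the bound $CR^{|\alpha|-M}Et^{-\rho M}$, which is the assertion.
\end{proof}

\subsection{Operators with Finitely Many Bounded Commutators}\label{sub:main}

We can now prove the main theorem.

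\begin{thm}\label{thm:main}
Let $m\in\R$, $0\le\delta\le\rho\le1$, $1<q\le\infty$ and $\tau>n/q$. Let $M\in\N\cup\{\infty\}$ with $M>n/q$. Then the symbol of every $P\in\cB^{m,M}_{\rho,\delta}(\tau,q)$ has a decomposition $p=p^\sharp+p^\flat$ with
\[
 p^\sharp\in C^\tau_*S^m_{\rho,\delta}(M),\qquad
 p^\flat\in Z^{\tau-\frac nq,\,M-\frac nq}S^{\,m-(\rho-\delta)\frac nq}_{\rho,\delta}.
\]
In particular
\[
 p\in Z^{\tau-n/q,\,M-n/q}S^m_{\rho,\delta}\subseteq C_*^{\tau-n/q}S^m_{\rho,\delta}\big(M-\lfloor n/q\rfloor-1\big).
\]
If $q<\infty$ and $\tau=k\in\N$, this applies to every $P\in\cA^{m,M}_{\rho,\delta}(k,q)$.
\end{thm}

\begin{proof}
The decomposition will not depend on $M$, so we may assume $M<\infty$. We first split each $p^\nu$, then estimate the two parts, and finally sum over $\nu$.

\emph{Step 1.} Fix $\nu$ and put $J:=\lfloor(\rho-\delta)\log_2t\rfloor\ge0$. We define
\begin{align*}
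 a_j^\nu&:=\sum_{l=0}^{J-j}X_jY_lp^\nu=\varphi_0(2^{j-J}t^\rho D_\xi)X_jp^\nu&&\text{for }j\le J,\\
 b_{jl}^\nu&:=X_jY_lp^\nu&&\text{for }j+l>J,
\end{align*}
and set $a_j^\nu:=0$, $b^\nu_{jl}:=0$ for the other indices. These symbols have compact spectrum, hence are smooth.

\emph{Step 2.} The spectrum of $a_j^\nu$ lies in $\overline{B_\lambda(0)}\times\overline{B_R(0)}$ with
\[
 \lambda=2^{j+1}t^\delta,\qquad R=2^{J-j+1}t^{-\rho},\qquad\lambda R\le4 .
\]
By Lemma \ref{lem:X} and \eqref{eq:conv}, $\on{\p_\xi^\alpha a^\nu_j}\le C2^{-j\tau}t^{m-\rho|\alpha|}$ for $|\alpha|\le M$. Applying \eqref{eq:b2} to $\p_\xi^\alpha a_j^\nu$ we obtain
\begin{equation}\label{eq:a}
 |\p_x^\beta\p_\xi^\alpha a_j^\nu|\le C_\beta2^{-j(\tau-|\beta|)}t^{m-\rho|\alpha|+\delta|\beta|}\qquad\text{for }|\alpha|\le M\text{ and all }\beta .
\end{equation}

For $b^\nu_{jl}$ with $j+l>J$ we can take
\[
 \lambda=2^{j+1}t^\delta,\qquad R=2^{l+1}t^{-\rho},\qquad\lambda R=2^{j+l+2}t^{\delta-\rho}\ge1 .
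\]
By Lemma \ref{lem:X}, the symbol $X_jp^\nu$ satisfies the hypothesis of Lemma \ref{lem:Y} with $E=C2^{-j\tau}t^m$. Hence
\[
 \on{\p_\xi^\alpha b_{jl}^\nu}\le C_\alpha2^{-j\tau-l(M-|\alpha|)}t^{m-\rho|\alpha|}\qquad\text{for all }\alpha .
\]
This time \eqref{eq:b2} contributes the additional factor $C(2^{j+l}t^{\delta-\rho})^{n/q}$. So for all $\alpha,\beta$
\begin{equation}\label{eq:b}
 |\p_x^\beta\p_\xi^\alpha b_{jl}^\nu|\le C_{\alpha,\beta}\,
 2^{-j(\tau-\frac nq-|\beta|)}\,2^{-l(M-\frac nq-|\alpha|)}\,
 t^{m-(\rho-\delta)\frac nq-\rho|\alpha|+\delta|\beta|}.
\end{equation}

\emph{Step 3.} The sums $\sum_{j,l\le L}X_jY_lp^\nu$ tend to $p^\nu$ in $\cS'(\R^{2n})$ as $L\to\infty$. Since $\tau,M>n/q$, they converge uniformly by \eqref{eq:b}. Therefore $p^\nu=\sum_ja_j^\nu+\sum_{j,l}b_{jl}^\nu$. Let
\[
 a_j:=\sum_\nu\omega_\nu(\xi)a_j^\nu,\qquad b_{jl}:=\sum_\nu\omega_\nu(\xi)b_{jl}^\nu,\qquad
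 p^\sharp:=\sum_ja_j,\qquad p^\flat:=\sum_{j,l}b_{jl}.
\]
The supports of the $\omega_\nu$ have bounded overlap, and $\jb{\xi}$ is comparable to $t_\nu$ on $\supp\omega_\nu$. By \eqref{eq:part} and the Leibniz rule, $a_j$ and $b_{jl}$ satisfy \eqref{eq:a} and \eqref{eq:b} with $\jb{\xi}$ in place of $t$. Lemma \ref{lem:series} shows that $p^\sharp$ and $p^\flat$ lie in the stated classes. The locally finite sum $p=\sum_\nu\omega_\nu p^\nu$ gives $p=p^\sharp+p^\flat$.

The last two assertions follow from \eqref{eq:incl} and Lemma \ref{lem:AB}.
\end{proof}

\subsection{Characterization of Operators with Symbols in $C^\tau_*S^m_{\rho,\delta}$}\label{sub:iff}

No regularity in $x$ is lost if the symbol is measured by $L^q$-means at scale $\jb{\xi}^{-\rho}$. For a function $b$ whose derivatives $\p_\xi^\alpha b$, $|\alpha|\le N$, are continuous we set
\[
 F_N^m(b):=\max_{|\alpha|\le N}\sup_{\xi\in\Rn}\jb{\xi}^{-m+\rho|\alpha|}\,|\p_\xi^\alpha b(\cdot,\xi)|_{q,\jb{\xi}^{-\rho}}.
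\]
If this is finite, then $b$ is tempered by \eqref{eq:scales}.

\begin{prop}\label{prop:EF}
Let $M,N\in\N_0$, and let $\p_\xi^\alpha b$ be continuous for $|\alpha|\le N$. The following estimates hold with $C$ independent of $b$.
\begin{itemize}
 \item[i)] If $N<M-n/q$ and these derivatives are bounded by a multiple of some power of $\jb{\xi}$, then $F^m_N(b)\le CE^m_M(b)$.
 \item[ii)] If $N\ge M+n+1$ and $F^m_N(b)<\infty$, then $E^m_M(b)\le CF^m_N(b)$.
\end{itemize}
\end{prop}

\begin{proof}
i) Fix $\nu$ and $|\alpha|\le N$, and let $S_L:=\varphi_0(2^{-L}D_x)$. From \eqref{eq:loc}, Lemma \ref{lem:Y} and \eqref{eq:conv} we get
\[
 \on{S_LY_l\p_\xi^\alpha b^\nu}\le CE^m_M(b)\,2^{-l(M-|\alpha|)}t^{m-\rho|\alpha|}
\]
uniformly in $L$. We apply \eqref{eq:b1} with $R=2^{l+1}t^{-\rho}$ and then \eqref{eq:scales}:
\[
 |(S_LY_l\p_\xi^\alpha b^\nu)(\cdot,\xi)|_{q,t^{-\rho}}\le CE^m_M(b)\,2^{-l(M-n/q-|\alpha|)}t^{m-\rho|\alpha|}.
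\]
The right side is summable in $l$. Since $\p_\xi^\alpha b^\nu$ is bounded and continuous, it is the pointwise limit of $\sum_{l\le L}S_LY_l\p_\xi^\alpha b^\nu$ as $L\to\infty$. Fatou's lemma yields
\[
 |\p_\xi^\alpha b^\nu(\cdot,\xi)|_{q,t^{-\rho}}\le CE^m_M(b)\,t^{m-\rho|\alpha|}.
\]
The claim follows from $b=\sum_\nu\omega_\nu b^\nu$, \eqref{eq:part} and \eqref{eq:scales}.

ii) Let $|\alpha|\le M$, $\zeta\in\Rn$ and $r:=\jb{\zeta}^{-\rho}$. The $\xi$-support of $c:=\chi_\zeta(\xi)\p_\xi^\alpha b$ is a compact subset of the cube $\zeta+r^{-1}(-\pi,\pi)^n$. On this cube
\[
 c(x,\xi)=\sum_{\kappa\in\Z^n}c_\kappa(x)e^{ir\kappa\cdot\xi},\qquad
 c_\kappa(x)=\Big(\frac r{2\pi}\Big)^n\int c(x,\xi)e^{-ir\kappa\cdot\xi}\,d\xi .
\]
We integrate by parts $n+1$ times. This shows that the series converges absolutely for each $x$. Together with Minkowski's inequality and \eqref{eq:scales} it also gives
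\[
 |c_\kappa|_{q,r}\le CF^m_N(b)\jb{\kappa}^{-n-1}\jb{\zeta}^{m-\rho|\alpha|}.
\]
For $u\in\cS_\zeta$ we have $\OP(\p_\xi^\alpha b)u=\sum_\kappa c_\kappa\,u(\cdot+r\kappa)$. The second estimate of Lemma \ref{lem:band} applies to every term, and summation finishes the proof.
\end{proof}

This leads to the exact characterization.

\begin{thm}\label{thm:iff}
Let $m\in\R$, $0\le\delta\le\rho\le1$, $1<q\le\infty$, $\tau>n/q$ and $K=\lfloor\tau\rfloor+1$. For a continuous linear $P:\cS\to\cS'$ with symbol $p$ the following are equivalent:
\begin{itemize}
 \item[i)] $P\in\cB^{m,\infty}_{\rho,\delta}(\tau,q)$.
 \item[ii)] For every $\alpha$ the derivative $\p_\xi^\alpha p$ is continuous, and for all $\xi,y\in\Rn$
 \begin{align*}
  |\p_\xi^\alpha p(\cdot,\xi)|_{q,\jb{\xi}^{-\rho}}&\le C_\alpha\jb{\xi}^{m-\rho|\alpha|},\\
  |\Delta_y^K\p_\xi^\alpha p(\cdot,\xi)|_{q,\jb{\xi}^{-\rho}}&\le C_\alpha|y|^\tau\jb{\xi}^{m-\rho|\alpha|+\delta\tau}.
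 \end{align*}
\end{itemize}
In particular $\cB^{m,\infty}_{\rho,\delta}(\tau,\infty)=\OP C^\tau_*S^m_{\rho,\delta}(\infty)$ for all $\tau>0$.
\end{thm}

\begin{proof}
Assume i). Then $p\in C_*^{\tau-n/q}S^m_{\rho,\delta}(\infty)$ by Theorem \ref{thm:main}. So Proposition \ref{prop:EF} i) applies for every $N$ to $p$ with order $m$, and to $\Delta_y^Kp$ with order $m+\delta\tau$. In view of \eqref{eq:B} this gives ii). Conversely, ii) implies \eqref{eq:B} for every $M$ by Proposition \ref{prop:EF} ii).

For $q=\infty$, every symbol in $C^\tau_*S^m_{\rho,\delta}(\infty)$ satisfies ii) by definition. The other inclusion is contained in Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
For $\rho=1$ the criterion can be stated with the Besov norms $\|u\|_{B^s_{q,1}}=\sum_j2^{js}\|\varphi_j(D_x)u\|_{L^q}$. Indeed, each $Q_\zeta$ meets a bounded number of the sets $\supp\varphi_j$, and each of these meets a bounded number of the sets $\supp\omega_\nu$. For example, $P\in\OP C^\tau_*S^m_{1,0}(\infty)$ if and only if for all $\alpha$, $y\ne0$ and $u\in\cS$
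\[
 \|[\ad(-ix)^\alpha P]u\|_{L^\infty}+|y|^{-\tau}\|[\ad(U_y)^K\ad(-ix)^\alpha P]u\|_{L^\infty}\le C_\alpha\|u\|_{B^{m-|\alpha|}_{\infty,1}}.
\]
\end{rem}

We also obtain a stronger form of the uniformly local estimates of \cite{AP2}.

\begin{cor}\label{cor:uloc}
Let $1<q<\infty$, $k,M>n/q$ and $\OP(p)\in\cA^{m,M}_{\rho,\delta}(k,q)$. Then
\[
 |\p_x^\beta\p_\xi^\alpha p(\cdot,\xi)|_{q,\jb{\xi}^{-\rho}}\le C_\alpha\jb{\xi}^{m-\rho|\alpha|+\delta|\beta|}\qquad\text{for }|\beta|\le k,\ |\alpha|<M-n/q .
\]
\end{cor}

\begin{proof}
We may assume $M<\infty$. By \eqref{eq:Ebeta}, the symbols $b_L:=\varphi_0(2^{-L}D_x)\p_x^\beta p$ satisfy $\sup_LE_M^{m+\delta|\beta|}(b_L)<\infty$. By Theorem \ref{thm:main} they meet the assumptions of Proposition \ref{prop:EF} i) with $N=|\alpha|$. So the asserted bound holds for $\p_\xi^\alpha b_L(\cdot,\xi)$ uniformly in $L$. For each $\xi$ these functions converge to $\p_x^\beta\p_\xi^\alpha p(\cdot,\xi)$ as distributions. Weak compactness in $L^q$ of each ball gives the claim.
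\end{proof}

By \eqref{eq:scales} the same bounds hold on balls of radius $1$, that is, in $W^{k,q}_{uloc}$.

\subsection{Optimality of the Exponents}\label{sub:sharp}

The next theorem shows that the two restrictions and the three exponents in \eqref{eq:main} are sharp for each choice of $m$, $\rho$, $\delta$ and $q$.

\begin{thm}\label{thm:sharp}
Let $1<q<\infty$ and $k,M\in\N$. Put $\tau_0:=k-n/q$ and $\sigma_0:=M-n/q$.
\begin{itemize}
 \item[i)] There is an $\OP(p)\in\cA^{m,\infty}_{\rho,\delta}(k,q)$ with the following property. If $\tau_0\le0$, then $p\notin L^\infty_{loc}$. If $\tau_0>0$, then $p(\cdot,0)\notin C^s_*$ for all $s>\tau_0$.
 \item[ii)] There is an $\OP(p)\in\bigcap_{k'\in\N}\cA^{m,M}_{\rho,\delta}(k',q)$ with the following property. If $\sigma_0\le0$, then $p\notin L^\infty_{loc}$. If $\sigma_0>0$, then near $\xi=0$ the function $p(0,\cdot)$ is not $C^N$ for any integer $N\ge\sigma_0$, and not in a H\"older class of any order $\sigma>\sigma_0$.
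 \item[iii)] If $\tau_0>0$, there is an $\OP(p)\in\cA^{m,\infty}_{\rho,\delta}(k,q)$ such that
 \[
  p\notin C^k_*S^m_{\rho,\delta}(0)+C^{\tau_0}_*S^{m'}_{\rho,\delta}(0)\qquad\text{for all }m'<m-(\rho-\delta)n/q .
 \]
\end{itemize}
\end{thm}

\begin{proof}
The operator $T_{f,g}u:=f\int gu\,dx$ has the symbol $e^{-ix\cdot\xi}f(x)\hat g(-\xi)$. The commutator $\ad(-ix)^\alpha\ad(D_x)^\beta T_{f,g}$ is a linear combination of the operators $T_{\tilde f,\tilde g}$ with
\[
 \tilde f=x^{\alpha'}D^{\beta'}f,\qquad \tilde g=x^{\alpha-\alpha'}D^{\beta-\beta'}g,\qquad\alpha'\le\alpha,\ \beta'\le\beta .
\]
Suppose that $f\in H^k_q$ has compact support and that $x^\alpha D^\beta g\in L^{q'}$ for $|\alpha|\le M$ and all $\beta$. For $|\alpha|\le M$ and $|\beta|\le k$ we then have $\tilde f\in L^q$ and $\tilde g\in H^s_{q'}$ for every $s$. Hence $T_{f,g}\in\cA^{m,M}_{\rho,\delta}(k,q)$ for all $m,\rho,\delta$.

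\smallskip
i) Define $g\in\cS$ by $\hat g=\varphi_0(4\,\cdot)$, and let
\[
 f(x):=\sum_{j\ge1}j^{-1}2^{-j\tau_0}\varphi_0(2^jx).
\]
The derivative $\p^\beta$ of the $j$-th term has $L^q$-norm $C_\beta j^{-1}2^{-j(k-|\beta|)}$. This is summable for $|\beta|<k$. For $|\beta|=k$ the supports are disjoint and $\sum j^{-q}<\infty$. So $f\in H^k_q$, and $T_{f,g}\in\cA^{m,\infty}_{\rho,\delta}(k,q)$. Its symbol $p_0$ equals $e^{-ix\cdot\xi}f(x)$ for $|\xi|\le1/4$. If $\tau_0\le0$, then $f(x)\to\infty$ as $x\to0$.

Let $\tau_0>0$ and $K\in\N$. The function $\varphi_0$ is not a polynomial on the open segment from $e_1$ to $2e_1$. Thus there are points $x_0,x_0+y_0,\dots,x_0+Ky_0$ on this segment with $c_K:=|\Delta_{y_0}^K\varphi_0(x_0)|>0$. On $\{2^{-j}<|x|<2^{1-j}\}$ all terms of $f$ except the $j$-th are constant. Hence
\begin{equation}\label{eq:lower}
 \|\Delta^K_{2^{-j}y_0}f\|_{L^\infty}\ge c_K\,j^{-1}2^{-j\tau_0}\qquad\text{for all }j\in\N .
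\end{equation}
With $K=\lfloor s\rfloor+1$ this excludes $f\in C^s_*$ for $s>\tau_0$.

\smallskip
ii) Take a smooth $\vartheta:\R\to[0,1]$ which is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Let
\[
 g(y):=\vartheta\Big(\frac{y_1}{\jb{y}}\Big)\frac{\jb{y}^{-n-\sigma_0}}{\log(e+|y|^2)}.
\]
Since $n+\sigma_0=M+n/q'$ and $q'>1$, we have $y^\alpha D^\beta g\in L^{q'}$ for $|\alpha|\le M$ and all $\beta$. So $T_{\varphi_0,g}$ lies in the required sets. For $|x|\le1$ its symbol is $e^{-ix\cdot\xi}G(\xi)$, where $G(\xi):=\hat g(-\xi)$. For $\hat w\in C_c^\infty$, $N\in\N_0$ and $\e>0$ we have
\begin{equation}\label{eq:test}
 \int y_1^Ng(y)w(\e y)\,dy=(2\pi)^{-n}\jb{D_1^NG,\,\e^{-n}\hat w(\cdot/\e)}.
\end{equation}

Suppose that $D_1^NG$ is bounded near $0$ for some $N\in\N_0$ with $N\ge\sigma_0$. We choose $w=\phi^2$, so that $w\ge0$ and $w(0)>0$. The right side of \eqref{eq:test} stays bounded as $\e\to0$. Since $y_1^Ng\ge0$, Fatou's lemma gives $y_1^Ng\in L^1$. This is false because $\int_2^\infty(r\log r)^{-1}dr=\infty$. The argument covers $\sigma_0\le0$, where we take $N=0$.

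Now let $\sigma_0>0$, and suppose that $G$ is of H\"older class $\sigma>\sigma_0$ near $0$. We may assume $\sigma\notin\N$. Choose $w=|y|^{2K}\phi^2$ with an integer $K>\sigma$. The moments of $\hat w$ up to order $\lfloor\sigma\rfloor$ vanish. By Taylor's formula the right side of \eqref{eq:test} with $N=0$ is $O(\e^\sigma)$. On the other hand $w\ge0$, and $w>0$ in a punctured neighborhood of $0$. So the left side is at least $c\,\e^{\sigma_0}/\log(1/\e)$ for small $\e$, a contradiction.

\smallskip
iii) Let $f$ and $p_0$ be as in i). With $s_j:=4^j$ we put
\[
 p_j(x,\xi):=s_j^{m-(\rho-\delta)k}\,p_0\big(s_j^\rho x,\,s_j^{-\rho}(\xi-s_je_1)\big),\qquad p:=\sum_{j\ge1}j^{-2}p_j .
\]
All $\on{\p_\xi^\alpha\p_x^\beta p_0}$ with $|\beta|\le k$ are finite. Moreover $\on{\cdot}$ is invariant under translations and under the substitutions $(x,\xi)\mapsto(sx,\xi/s)$, which correspond to conjugation by dilations. For $|\beta|\le k$ and all $\alpha$ it follows that
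\[
 \on{\p_\xi^\alpha\p_x^\beta p_j}\le C_\alpha s_j^{m-(\rho-\delta)k+\rho|\beta|-\rho|\alpha|}\le C_\alpha s_j^{m-\rho|\alpha|+\delta|\beta|}.
\]
The $\xi$-support of $p_j$ lies in $\{|\xi-s_je_1|<s_j^\rho/2\}\subseteq Q_{s_je_1}$. By \eqref{eq:sob} the operators $\OP(\p_\xi^\alpha\p_x^\beta p_j)$ are therefore bounded from $H_q^{m-\rho|\alpha|+\delta|\beta|}$ to $L^q$ uniformly in $j$. Thus $\OP(p)\in\cA^{m,\infty}_{\rho,\delta}(k,q)$. The $\xi$-supports are disjoint, so
\[
 p(x,s_je_1)=j^{-2}s_j^{m-(\rho-\delta)k}f(s_j^\rho x).
\]

Assume that $p$ lies in the sum in iii), with $\e:=m-(\rho-\delta)n/q-m'>0$. Let $K=k+1$. Each additional difference costs at most a factor $2$, so the two symbol estimates give
\[
 \|\Delta^K_{s_j^{-\rho}y}\,p(\cdot,s_je_1)\|_{L^\infty}\le C\big(s_j^{m-(\rho-\delta)k}|y|^k+s_j^{m'-(\rho-\delta)\tau_0}|y|^{\tau_0}\big).
\]
This means $\|\Delta_y^Kf\|_{L^\infty}\le Cj^2(|y|^k+4^{-j\e}|y|^{\tau_0})$ for all $y$ and $j$. We insert $y=2^{-j}y_0$ and use \eqref{eq:lower}. The result is $c_K\le Cj^3(2^{-jn/q}+4^{-j\e})$, which fails for large $j$.
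\end{proof}

\section{Inverses of Pseudodifferential Operators}\label{sec:inv}

Commutator criteria are used in \cite{Beals,Ueberberg,AP2} to identify inverses as pseudodifferential operators. We follow their strategy and apply Theorem \ref{thm:main} in the last step. The following boundedness result is due to Marschall \cite[Theorems 2.7 and 4.2]{Marschall}. For the uniformity in the symbol see \cite[Subsection 3.1]{AP1}.

\begin{thm}\label{thm:marschall}
Let $1<q<\infty$, $\tau>0$ and $|s|<\tau$. Then $a\mapsto\OP(a)$ is bounded from $C^\tau_*S^m_{1,0}(n+1)$ to $\mathscr L(H_q^{s+m},H^s_q)$.
\end{thm}

\begin{thm}\label{thm:inverse}
Let $1<q<\infty$ and $p\in C^\tau_*S^0_{1,0}(\infty)$, and assume that $P=\OP(p)$ is invertible on $L^q$. Let $k,M\in\N$ satisfy $k,M>n/q$ and $k+M<\tau$. Then
\[
 P^{-1}\in\OP C^k_*S^0_{1,0}(M)+\OP Z^{k-n/q,\,M-n/q}S^{-n/q}_{1,0}.
\]
\end{thm}

\begin{proof}
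By Theorem \ref{thm:main} it suffices to show $P^{-1}\in\cA^{0,M}_{1,0}(k,q)$. Let $0<\e<\tau-k-M$. Every derivative of $p$ of total order at most $k+M$ lies in $C_*^{\tau-k-M}S^0_{1,0}(\infty)$. So its translates depend continuously on the translation in the norm of $C^\e_*S^0_{1,0}(n+1)$. By Theorem \ref{thm:marschall} and the fundamental theorem of calculus,
\[
 \Phi(y,\eta):=\OP\big(p(\cdot+y,\cdot+\eta)\big)
\]
is a $C^{k+M}$-function with values in $\mathscr L(L^q)$. By \eqref{eq:conj} its values are invertible, and $\Phi(y,\eta)^{-1}$ is the corresponding conjugate of $P^{-1}$.

Let $|\alpha|+|\beta|\le k+M$. Differentiating $\Phi(y,\eta)^{-1}$ at $0$, we find that $\ad(-ix)^\alpha\ad(D_x)^\beta P^{-1}$ is bounded on $L^q$ and is a linear combination of products
\begin{equation}\label{eq:prod}
 P^{-1}P_1P^{-1}\cdots P_lP^{-1},\qquad P_\mu=\OP(\p_\xi^{\alpha_\mu}D_x^{\beta_\mu}p),\quad\sum_\mu\alpha_\mu=\alpha,\quad\sum_\mu\beta_\mu=\beta .
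\end{equation}

Next let $s\in\{0,\dots,M\}$. Expanding $\jb{D_x}^{2s}$ and using Mikhlin's theorem, we can write each $u\in\cS$ as $\sum_{|\gamma|\le s}D^\gamma u_\gamma$ with $u_\gamma=c_\gamma D^\gamma\jb{D_x}^{-2s}u$ and $\|u_\gamma\|_{L^q}\le C\|u\|_{H_q^{-s}}$. The operator $P^{-1}D^\gamma$ is a linear combination of the operators $D^{\gamma-\beta}[\ad(D_x)^\beta P^{-1}]$ with $\beta\le\gamma$. Hence
\[
 \|P^{-1}u\|_{H_q^{-s}}\le C\|u\|_{H_q^{-s}},
\]
and by density this holds for all $u\in L^q$.

Finally let $|\alpha|\le M$ and $|\beta|\le k$. Since $s\le M<\tau-|\beta_\mu|$, Theorem \ref{thm:marschall} shows that $P_\mu$ is bounded from $H_q^{-s-|\alpha_\mu|}$ to $H_q^{-s}$. Combining these bounds, every product \eqref{eq:prod} is bounded from $H_q^{-|\alpha|}$ to $L^q$. Thus $P^{-1}\in\cA^{0,M}_{1,0}(k,q)$.
\end{proof}

\end{document}
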